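\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Fac}[1]{\ensuremath{(\mathrm{Fac}_{#1})}}
\newcommand{\Alt}[1]{\ensuremath{(\mathrm{Alt}_{#1})}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Freeness from cumulants of even order]{Freeness from a Factorization of \\ $R$-transform \\ in Infinitely Many Even Orders.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset B\subset M$ be $C^*$-algebras with conditional expectations, and let $N$ be a $*$-subalgebra of $M$ containing $D$. Nica, Shlyakhtenko and Speicher characterized freeness of $N$ from $B$ over $D$ by a factorization of the $B$-valued cumulants of $N$ of every order. We prove that factorization in order one and in an arbitrarily sparse infinite set of even orders already implies freeness (Theorem~\ref{thm:main}). No trace and no faithfulness are assumed. The result is optimal: a set of orders suffices only if it contains $1$ and infinitely many even integers. As an application, $*$-subalgebras are free as soon as their mixed cumulants vanish in infinitely many even orders.
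\end{abstract}
\maketitle

\section{Cumulants and Appell polynomials.}

\subsection{Operator-valued cumulants.}

Let $B\subset M$ be a unital inclusion of algebras, with a conditional expectation $E:M\to B$. We use the combinatorial form \cite{speicher} of Voiculescu's $B$-valued $R$-transform \cite{dvv}. The \emph{cumulants} are multilinear maps $\{\cdots\}:M^n\to B$, which are left $B$-linear in the first entry, right $B$-linear in the last, and allow elements of $B$ to be moved across the commas. They are determined by
\begin{equation}\label{eq:mc}
E(m_1\cdots m_n)=\sum_{\pi\in NC(n)}\pi\{m_1,\dots,m_n\}.
\end{equation}
Every block of a non-crossing partition $\pi$ either is an interval or surrounds a block which is one. To evaluate $\pi\{\cdots\}$, one replaces the entries in an interval block by their cumulant, multiplies the result into a neighboring entry, and repeats. Writing $[m_1,\dots,m_n]=E(m_1\cdots m_n)$ and using the same recipe, M\"obius inversion gives
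\begin{equation}\label{eq:mobius}
\{m_1,\dots,m_n\}=\sum_{\pi\in NC(n)}\mu(\pi,1_n)\,\pi[m_1,\dots,m_n].
\end{equation}
The integer $n$ is the \emph{order} of the cumulant. A cumulant of order at least $2$ vanishes if one of its entries is in $B$.

Except in Proposition~\ref{prop:algebraic}, conditional expectations will be positive maps between unital $C^*$-algebras. They need not be faithful. We then have $\{m_1,\dots,m_n\}^*=\{m_n^*,\dots,m_1^*\}$. For von Neumann algebras, ``weak'' means $\sigma$-weak. If $E$ is normal, \eqref{eq:mobius} shows that cumulants are weakly continuous in each entry.

\subsection{Appell polynomials.}

Free Appell polynomials were introduced by Anshelevich \cite{anshelevich}, and the formulas of this subsection are the operator-valued versions of his. A \emph{word} is a finite sequence $w=(x_1,\dots,x_r)$ of elements of $M$, called its letters. The word consisting of $r$ copies of $x$ is denoted by $x^{[r]}$. Put $A(\emptyset)=1$ and
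\[
A(w)=\sum_{\mathcal I}(-1)^{|\mathcal I|}x_{\mathcal I}.
\]
Here $\mathcal I$ runs over all families of disjoint non-empty intervals in $\{1,\dots,r\}$, and $x_{\mathcal I}$ is obtained from $x_1\cdots x_r$ by substituting $\{x_i,\dots,x_j\}$ for $x_i\cdots x_j$ whenever $[i,j]\in\mathcal I$. For example, with $x^\circ=x-E(x)$,
\[
A(x)=x^\circ,\qquad A(x,y)=(x^\circ y^\circ)^\circ .
\]
The maps $A$ share the $B$-linearity, adjoint and continuity properties of the cumulants.

Let $w_1,\dots,w_j$ be non-empty words, and let $b_1,\dots,b_{j-1}\in B$; we refer to the $b_i$ as \emph{separators}. We write $\{w_1b_1,w_2b_2,\dots,w_j\}$ for the cumulant whose entries are all the letters of these words, the last letter of $w_i$ being multiplied by $b_i$. A non-crossing partition of the letters is \emph{admissible} if none of its blocks lies inside a single word. It is enough to require this of the interval blocks.

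\begin{prop}\label{prop:wick}
With this notation,
\begin{equation}\label{eq:wick}
E\bigl(A(w_1)b_1A(w_2)\cdots b_{j-1}A(w_j)\bigr)=\sum_{\pi\ \mathrm{admissible}}\pi\{w_1b_1,\dots,w_j\}.
\end{equation}
\end{prop}

\begin{proof}
Expand each $A(w_i)$ and apply \eqref{eq:mc}. A partition $\pi$ occurs once, with sign $(-1)^{|\mathcal I|}$, for every set $\mathcal I$ of interval blocks of $\pi$ each of which lies inside a word. These signs add up to $1$ if $\pi$ is admissible, and to $0$ otherwise.
\end{proof}

In particular, $E(A(w))=0$ for $w\neq\emptyset$. Sorting the families $\mathcal I$ by the interval containing the first letter, we get the first of the formulas
\begin{equation}\label{eq:rec}
\begin{aligned}
A(x,w)&=xA(w)-\sum_{w=w'w''}\{x,w'\}A(w''),\\
\{x,w\}&=E(xA(w)),
\end{aligned}
\end{equation}
in which $w'$ and $w''$ may be empty. The second follows by applying $E$. The definition also gives the identity of formal series
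\begin{equation}\label{eq:gen}
\sum_{r\ge0}A(x^{[r]})z^r=(1-zx+C(z))^{-1},\qquad C(z)=\sum_{r\geq1}\{x^{[r]}\}z^r .
\end{equation}
By induction on the coefficients, $C$ is the only series in $zB[[z]]$ for which $(1-zx+C)^{-1}$ has expectation $1$.

\subsection{Projections and Legendre polynomials.}

Let $P_r$ be the Legendre polynomials; the classical facts about them that we use are in \cite{szego}. For $r\geq1$ put
\[
c_r(t)=\frac{2}{r(r+1)}P_r'(1-2t).
\]
Then $c_r(0)=1$. The $P'_r$ are orthogonal for the weight $1-x^2$ on $[-1,1]$. Hence the zeros of $c_r$ lie in $(0,1)$, and $c_r$ and $c_{r+1}$ have no common zero. By parity, $c_r(1/2)=0$ iff $r$ is even.

The next computation is a variant of that of the free cumulants of a projection (see e.g. \cite[Appendix B]{demni}).

\begin{prop}\label{prop:projection}
Let $p\in M$ be a projection which commutes with $t=E(p)$. Then $A(p^{[r]})=c_r(t)(p-t)$ for all $r\geq1$.
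\end{prop}

\begin{proof}
Treat $t$ first as an indeterminate, and define $a\in z\mathbb Z[t][[z]]$ by
\[
a=z(1-ta)(1+(1-t)a).
\]
With $x=1-2t$, solving this equation gives
\[
2t(1-t)za=\sqrt{1-2xz+z^2}-1+xz .
\]
The right side vanishes at $x=1$, and its derivative in $x$ is $-\sum_{r\geq1}P_r(x)z^{r+1}$. So its coefficient of $z^{r+1}$ is $\int_x^1P_r=(1-x^2)P_r'(x)/(r(r+1))$. Thus $a=\sum c_r(t)z^r$.

Now let $t=E(p)$ and $1+C=(1-ta)^{-1}$. Multiplying by $p$ and by $1-p$ separately, we find that $(1-zp+C)(1+a(p-t))=1$. The second factor has expectation $1$, so it is the series \eqref{eq:gen}.
\end{proof}

We need one arithmetic property of the $c_r$. It is not new: it follows from the irreducibility theorem for $P_r'$ in the recent preprint of Nguyen-Dang \cite{nguyen}, and its analogue for $P_r$ is due to Kadets and Mangoubi \cite{kadets}. For completeness we give a short proof, which uses the same comparison of real and $p$-adic estimates as Deng \cite{deng}.

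\begin{prop}\label{prop:zeros}
A number $t\neq1/2$ is a zero of only finitely many $c_n$.
\end{prop}

\begin{proof}
Consider the polynomials
\begin{align*}
p_n(T)&=P_n(1-2T)=\sum_k\binom nk^2(-T)^k(1-T)^{n-k},\\
U_n(T)&=\int_0^1\frac{p_n(T)-p_n(s)}{T-s}\,ds .
\end{align*}
If $\Lambda_n=\operatorname{lcm}(1,\dots,n)$, then $\Lambda_nU_n\in\mathbb Z[T]$. Integrating the Christoffel--Darboux formula gives
\begin{equation}\label{eq:cd}
p_{n-1}U_n-p_nU_{n-1}=-2/n .
\end{equation}
Fix $t\neq 1/2$, put $x=1-2t\ne0$, and suppose that $c_n(t)=0$ for some large $n$. Then $t$ is algebraic, with all its conjugates in $(0,1)$. Since $(1-x^2)P_n'=n(P_{n-1}-xP_n)$, we have $p_{n-1}(t)=xp_n(t)$. Therefore $\theta=xU_n(t)-U_{n-1}(t)$ satisfies $p_n(t)\theta=-2/n$; in particular $\theta\neq0$.

Let $v$ run over the places of $K=\mathbb Q(t)$, with $|\cdot|_v$ extending the usual absolute values of $\mathbb Q$, and let $d_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Put
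\[
h=\sum_{v\ \mathrm{finite}}d_v\log\max(1,|t|_v).
\]
At infinite places $|t(1-t)|_v\le1/4$, so the product formula for $t(1-t)$ gives $h\geq\log2$. We now estimate $\theta$, with constants depending only on $t$.

If $v$ is infinite, then $|\theta|_v\le 2n(n+1)$, because $|p_n'|\leq n(n+1)$ on $[0,1]$.

Let $v$ be finite with $|t|_v>1$. By orthogonality, we have the identity of Laurent series
\[
U_n=p_n\sum_{k\geq0}\frac{T^{-k-1}}{k+1}-q_n,\qquad q_n=\sum_{k\geq n}T^{-k-1}\int_0^1p_n(s)s^k\,ds .
\]
The last integral is a rational number of $v$-adic size at most $n+k+1$. So both series converge in $K_v$ at $T=t$, and $\theta=q_{n-1}(t)-xq_n(t)$. Hence $|\theta|_v=O(n|t|_v^{-n})$.

Let $v$ be finite with $|t|_v\leq1$. Then $|\theta|_v\le|\Lambda_n|_v^{-1}$.

This last bound can be improved if $v$ lies over a prime $\ell$ with $n/2<\ell<n$. For large $n$, we then have $|t|_v\leq1$ and $|x|_v=|2n|_v=1$. Write $n=\ell+j$, where $1\leq j<\ell$. Lucas' congruence for binomial coefficients gives $p_{\ell+i}\equiv(1-2T)^\ell p_i \pmod \ell$ for $0\leq i<\ell$. By \eqref{eq:cd}, one of $p_j(t)$, $p_{j-1}(t)$ is a $v$-adic unit, and hence so is one of $p_n(t)$, $p_{n-1}(t)=xp_n(t)$. Thus $|p_n(t)|_v=1$ and $|\theta|_v=1$.

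The product formula and the prime number theorem now give
\begin{align*}
0=\sum_vd_v\log|\theta|_v&\leq O(\log n)-nh+\log\Lambda_n-\sum_{n/2<\ell<n}\log\ell\\
&\leq n(\tfrac12-\log2)+o(n).
\end{align*}
Since $\log2>1/2$, this bounds $n$.
\end{proof}

\section{The span of the Appell polynomials.}

In this section $D\subset N$ are von Neumann algebras, and $E:N\to D$ is a normal conditional expectation. Let $V_r$ be the linear span of the elements $A(w)$, $w\in N^r$. It is a self-adjoint $D$-bimodule, contained in $N^\circ=\ker E=V_1$. If $D=\C$ and $N=\C^2$ with weights $t$ and $1-t$, then by Proposition~\ref{prop:projection}, $V_r=0$ whenever $c_r(t)=0$. This example turns out to be the only obstruction to a general density statement.

\begin{thm}\label{thm:span}
Let $R$ be a set of positive integers, such that the polynomials $c_r$, $r\in R$, have no common zero. Then $\sum_{r\in R}V_r$ is weakly dense in $N^\circ$.
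\end{thm}

\begin{proof}
Let $L$ be the weak closure of $D+\sum_{r\in R}V_r$; we have to show that $L=N$. We may assume that $1\notin R$. Fix some $r\in R$. Since the $c_k$, $k\in R$, generate the unit ideal of $\C[t]$, Proposition~\ref{prop:projection} shows that
\begin{equation}\label{eq:critical}
\text{every projection $p$ which commutes with $E(p)$ belongs to $L$.}
\end{equation}

In Steps 1--4 we assume that $N$ has a faithful normal tracial state $\tau=\tau\circ E$. Let $W\subset L^1(N,\tau)$ be the annihilator of $L$. It is a closed self-adjoint $D$-bimodule, and our aim is to prove that $W=0$.

\emph{Step 1: an extremal projection.} For a projection $p\in N$ put
\[
\Phi(p)=\|p-E(p)\|_2^2=\tau(p)-\|E(p)\|_2^2 .
\]
In a tracial ultrapower $D^\omega\subset N^\omega$ the maps $E$ and $A$ are computed coordinatewise. So $W\subset L^1(N^\omega)$ annihilates $D^\omega$ and the spaces $V_k$, $k\in R$, of $N^\omega$, and it suffices to treat the ultrapower. Projections of $N^\omega$ lift to sequences of projections, so a maximizing sequence for $\Phi$ in $N$ defines a maximizer in $N^\omega$. We may therefore assume that $\Phi$ attains its maximum at some $p\in N$.

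Let $t=E(p)$ and $u=p-t$. Differentiating $\Phi(e^{isa}pe^{-isa})$ at $s=0$ gives $\tau(a[p,t])=0$ for all $a=a^*$. So $p$ commutes with $t$, and $D+Dp\subset L$.

Let $q\in D$ be the spectral projection of $t$ for the set $\{0,1\}$. As $E$ is faithful, $pq=tq$. Replacing $p$ by $p(1-q)$ does not change $u$, so we assume that $pq=0$. Then $t$, $1-q-t$ and $u$ all have support $1-q$. If $p'\leq q$ is a projection, then $\Phi(p+p')=\Phi(p)+\Phi(p')$, which forces $p'\in D$. Hence $qNq\subset D$.

\emph{Step 2: a left ideal in $L$.} Let $e\leq1-q$ be the spectral projection of $t$ for the finite set of zeros of $c_{r-1}$. By \eqref{eq:rec} and Proposition~\ref{prop:projection},
\[
A(x,p^{[r-1]})\in x\,c_{r-1}(t)u+D+Dp,\qquad x\in N .
\]
Thus $Nc_{r-1}(t)u\subset L$, and taking weak closures, $N(1-q-e)\subset L$. Since $L$ is self-adjoint and contains $qNq$, every $\xi\in W$ satisfies
\begin{equation}\label{eq:corner}
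\xi=e\xi e+e\xi q+q\xi e .
\end{equation}
If $r=2$, then $e=0$ and we are done. So let $r\geq3$.

\emph{Step 3: $W=eWe$.} Let $Z=\{y\in Ne:E(y)=E(yp)=0\}$. This space is invariant under right multiplication by $p$ and by $t$. The formula
\[
\Pi(y)=y-E(yp)t^{-1}p-E(y(1-p))(1-t)^{-1}(1-p),
\]
with inverses taken in $eDe$, defines a projection of $Ne$ onto $Z$. It is left $D$-linear and $L^1$-continuous, and $y-\Pi(y)\in L$.

We claim that $qZ=0$. Otherwise there is a non-zero $y$ with $E(y)=0$ in $qNp$ or in $qN(1-q-p)$. The projection $1-q-p$ also maximizes $\Phi$, so the two cases are symmetric, and we take $y\in qNp$. Since $yy^*\in qNq\subset D$, the partial isometry $v=\lim_{\varepsilon\to0}(yy^*+\varepsilon)^{-1/2}y$ has $E(v)=0$. Moreover $v^*v\leq p$ and $vv^*\leq q$. For $0<\varepsilon<1$,
\[
p_\varepsilon=p-\varepsilon v^*v+\varepsilon vv^*+\sqrt{\varepsilon(1-\varepsilon)}\,(v+v^*)
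\]
is a projection with the same trace as $p$, and
\[
\|E(p_\varepsilon)\|_2^2=\|t\|_2^2-2\varepsilon\,\tau(tv^*v)+O(\varepsilon^2).
\]
Here $\tau(tv^*v)>0$, because $v^*v$ lies under the support of $t$. This contradicts the maximality of $\Phi(p)$, and proves the claim.

It follows that $\Pi$ vanishes on $qNe$, so that $qNe\subset L$. By \eqref{eq:corner} and self-adjointness, $W=eWe$.

\emph{Step 4: $W=0$.} Let $y\in Z$ and $x\in N^\circ$. By \eqref{eq:rec}, $\{y,p^{[j]}\}=0$ for all $j\geq0$, and so $A(y,p^{[j]})=yA(p^{[j]})$. Using \eqref{eq:rec} again,
\[
A(x,y,p^{[r-2]})\in xy\,c_{r-2}(t)u+D+Dp .
\]
Since $c_{r-2}$ and $c_{r-1}$ have no common zero, $c_{r-2}(t)ue$ is invertible in the finite-dimensional algebra generated by $e$, $te$ and $pe$. So right multiplication by it maps $Z$ onto $Z$, and $N^\circ Z\subset L$. In other words,
\[
y\xi\in L^1(D),\qquad y\in Z,\ \xi\in W .
\]
Let $\xi=\xi^*\in W$. We have $\xi=\xi e$, and $E(\xi)=E(\xi p)=0$ because $D+pD\subset L$. Thus $\xi=\Pi(\xi)$ is the $L^1$-limit of a sequence $y_k\in Z$. Then $y_k\xi\to\xi^2$ in measure, so $\xi^2$ is affiliated with $D$. Consequently
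\[
v=\operatorname{sign}(\xi)=\lim_{\varepsilon\to0}\xi(|\xi|+\varepsilon)^{-1}
\]
belongs to $W$, and satisfies $v^2\in D$ and $E(v)=0$. The projection $(v^2+v)/2$ commutes with its expectation $v^2/2$, so $v\in L$ by \eqref{eq:critical}. Hence $\tau(v^2)=0$ and $\xi=0$. This settles the tracial case.

\emph{Step 5: faithful $E$.} We pass to continuous cores (see \cite{takesaki}). Let $\sigma$ be the modular group of $\psi\circ E$, where $\psi$ is a faithful normal semifinite weight on $D$. It commutes with $E$, and so preserves $L$. The crossed product $\tilde N=N\rtimes_\sigma\mathbb R\subset N\bar\otimes B(L^2(\mathbb R))$ is the weakly closed span of the elements $\iota(x)\lambda_s$, where $\iota(x)$ is the function $s\mapsto\sigma_{-s}(x)$ and $\lambda_s$ is translation. The expectation $\iota(x)\lambda_s\mapsto\iota(E(x))\lambda_s$ onto $\tilde D=D\rtimes_\sigma\mathbb R$ preserves the canonical trace, which is semifinite on $\tilde D$.

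Apply the tracial case to $f\tilde Df\subset f\tilde Nf$, for projections $f\in\tilde D$ of finite trace increasing to $1$. We conclude that the theorem holds for $\tilde D\subset\tilde N$. Since $\lambda_s\in\tilde D$,
\[
A\bigl(\iota(x_1)\lambda_{s_1},\iota(x_2)\lambda_{s_2},\dots\bigr)=\iota\bigl(A(x_1,\sigma_{s_1}(x_2),\dots)\bigr)\lambda_{s_1+s_2+\cdots}.
\]
As $A$ is weakly continuous in each entry, $\tilde N$ is the weakly closed span of the spaces $\iota(L)\lambda_s$. Let $\rho$ be the vector functional of $\zeta\in L^2(\mathbb R)$. The slice map $\mathrm{id}\otimes\rho$ takes $\iota(x)\lambda_s$ to an integral of the $\sigma$-orbit of $x$ against an $L^1$ function. Therefore it maps $\iota(L)\lambda_s$, and hence all of $\tilde N$, into $L$. In particular $\int\sigma_{-s}(x)|\zeta(s)|^2ds\in L$ for every $x\in N$. Letting $|\zeta|^2$ run through an approximate identity, we get $x\in L$.

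\emph{Step 6: general $E$.} Let $g$ be the largest projection with $E(g)=0$. It commutes with $D$, and $E(Ng)=0$. By \eqref{eq:critical}, $g\in L$, and by \eqref{eq:rec}, $A(x,g^{[r-1]})=x^\circ g$. Hence $Ng+gN\subset L$. With $s=1-g$, the map $x\mapsto E(x)s$ is a faithful normal expectation of $sNs$ onto $Ds$, and its Appell polynomials are $A(w)s=A(w)-A(w)g$. Step 5 gives $sNs\subset L$, so $L=N$.
\end{proof}

\section{Orders which determine freeness.}

\subsection{Factorization vs. alternating moments.}\label{sec:setting}

Let $D\subset B\subset M$ be unital inclusions of $C^*$-algebras, with conditional expectations $E:M\to B$ and $F:B\to D$. Let $N\subset M$ be a $*$-subalgebra containing $D$. Cumulants are taken with respect to $E$, and freeness over $D$ refers to $F\circ E$. The factorization condition of \cite{nss1} in order $n$ reads
\begin{multline}\tag{$\mathrm{Fac}_n$}
\{x_1b_1,\dots,x_{n-1}b_{n-1},x_n\}\\=F\{x_1F(b_1),\dots,x_{n-1}F(b_{n-1}),x_n\}
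\end{multline}
for all $x_i\in N$, $b_i\in B$.

Condition \Fac1 says that $E(N)\subset D$. When it holds, the cumulants and Appell polynomials of words in $N$ are those of the $D$-probability space $(N,E|_N)$. We then put $N^\circ=N\cap\ker E$ and $B^\circ=\ker F$, and consider the condition
\begin{equation}\tag{$\mathrm{Alt}_m$}
E(x_1b_1x_2\cdots b_{m-1}x_m)=0,\qquad x_i\in N^\circ,\ b_i\in B^\circ .
\end{equation}
Note that \Alt1 is automatic. If \Alt m holds for all $m$, then $N$ is free from $B$ over $D$, since $E$ is $B$-bilinear.

\begin{prop}\label{prop:linear}
Let $m\geq2$. Assume \Fac1, and \Alt j for all $j<m$. Let $w_1,\dots,w_m$ be non-empty words in $N$, and let $b_i\in B^\circ$.

\textup{(a)} If $2\leq j<m$, then $\{w_1b_1,\dots,w_j\}=0$.

\textup{(b)} If $w_1$ has only one letter, then
\[
\{w_1b_1,\dots,w_m\}=E\bigl(A(w_1)b_1\cdots b_{m-1}A(w_m)\bigr).
\]

\textup{(c)} \Fac n holds for all $n<m$.
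\end{prop}

\begin{proof}
An interval block of an admissible partition meets at least two of the words, so its cumulant has the form considered in the statement.

For (a), use induction on the total number of letters. The left side of \eqref{eq:wick} vanishes by \Alt j. On the right, the terms with more than one block vanish by the inductive hypothesis.

For (b), note that by (a) an admissible partition contributes to \eqref{eq:wick} only if it has an interval block meeting all $m$ words. The complement of this block is then contained in $w_m$, and so is empty by admissibility.

For (c), write each separator in \Fac n as the sum of an element of $D$ and an element of $B^\circ$, and absorb the elements of $D$ into the letters. By (a), all terms vanish except $\{x_1F(b_1),\dots,x_n\}$, which lies in $D$.
\end{proof}

\subsection{Descent to lower orders.}

In the next two proofs we assume, as we may, that all the algebras are von Neumann algebras and that $E$ and $F$ are normal. Indeed, both sides of \Fac n are continuous in each variable, so the condition passes first to the norm closure of $N$ and then to the biduals, with the expectations $E^{**}$ and $F^{**}$. The conclusions \Alt m restrict to the original algebras.

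\begin{prop}\label{prop:two}
Let $R$ be a set of positive integers such that the $c_r$, $r\in R$, have no common zero. Assume \Fac1, and \Fac{r+1} for all $r\in R$. Then \Alt2 holds.
\end{prop}

\begin{proof}
Let $x\in N^\circ$, $b\in B^\circ$, $r\in R$ and $w\in N^r$. By Proposition~\ref{prop:linear}(b) and \Fac{r+1}, $E(xbA(w))=\{xb,w\}=0$. Now apply Theorem~\ref{thm:span}.
\end{proof}

From here on, a single even order is enough at each stage.

\begin{thm}\label{thm:descent}
Assume \Fac1, \Alt2, and \Fac n for one even integer $n$. Then \Alt m and \Fac m hold for all $m\leq n/2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:linear}(c) and induction, it suffices to prove \Alt m for $3\le m\leq n/2$, given \Alt j for $j<m$. Fix $x_1,\dots,x_{m-1}\in N^\circ$ and $b_1,\dots,b_{m-1}\in B^\circ$, and put
\[
\alpha(y)=E(x_1b_1\cdots x_{m-1}b_{m-1}y),\qquad y\in N .
\]
This map is normal and right $D$-linear, and it vanishes on $D$ by \Alt{m-1}. We must show that $\alpha=0$.

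\emph{Step 1: $\alpha(V_2)=0$.} For $y,y'\in N^\circ$ let
\[
\varphi(y,y')=E(x_1b_1\cdots x_{m-2}b_{m-2}\,y\,b_{m-1}\,y').
\]
Since $m\geq3$, Proposition~\ref{prop:linear}(b) and \Fac n give $\varphi(V_i,V_j)=0$ whenever $i+j=n-m+2$. With $k=n-m$, we get $\varphi(V_k,V_2)=0$ and $\varphi(V_{k+1},V_1)=0$. As $V_2\subset V_1$, it follows that $\varphi(V_k+V_{k+1},V_2)=0$. By Theorem~\ref{thm:span}, $V_k+V_{k+1}$ is weakly dense in $N^\circ$. Hence $\alpha(V_2)=\varphi(x_{m-1},V_2)=0$.

\emph{Step 2: a quadratic identity.} For a non-empty word $w$ in $N$ put
\[
Q(w)=\sum_{\substack{w=w'w''\\ w',w''\neq\emptyset}}\alpha(A(w'))\,\alpha(A(w'')^*)^* .
\]
Let $r=n-2m+2$, which is even and at least $2$. We claim that there is a linear map $\psi:N\to B$ such that
\begin{equation}\label{eq:quadratic}
\psi(A(w))=Q(w),\qquad w\in N^r .
\end{equation}

Consider the sequence of $2m-1$ words $x_1,\dots,x_{m-1},w,x_{m-1}^*,\dots,x_1^*$, with separators $b_1,\dots,b_{m-1},b_{m-1}^*,\dots,b_1^*$. For $0\leq i,j\leq m-1$ with $i+j>0$, keep only $w$, the $i$ nearest words on its left, the $j$ nearest words on its right, and the separators between them. Let $K_{ij}(w)$ be the cumulant of this sequence, and let $T_{ij}(w)$ be the corresponding left side of \eqref{eq:wick}.

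By Proposition~\ref{prop:linear}(a), an admissible partition contributes to $T_{ij}(w)$ only if each of its interval blocks meets at least $m$ words, and hence meets $w$. Suppose that one of these blocks omits the last letter of $w$. Then $i=m-1$, and the block is an initial segment. Among the remaining blocks there is an interval. It omits the first letter of $w$, so $j=m-1$ and it is a final segment. By admissibility, nothing lies between the two segments. The case of a block omitting the first letter of $w$ is symmetric. By Proposition~\ref{prop:linear}(b) and its adjoint, these two-block partitions together contribute $Q(w)$.

Every other contributing partition has exactly one interval block, and this block properly contains $w$. All partitions with this property are admissible. Collapsing $w$ to a point indexes them by a set which does not depend on $w$. The value of each is obtained from the cumulant $K_{i'j'}(w)$ of its interval block by operations not involving $w$. Thus
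\begin{multline*}
T_{ij}(w)=K_{ij}(w)+H_{ij}\bigl((K_{i'j'}(w))_{i'+j'<i+j}\bigr)\\+\delta_{i,m-1}\delta_{j,m-1}Q(w),
\end{multline*}
where the function $H_{ij}$ depends neither on $w$ nor on its length.

Compare this with the same formula for the one-letter word $A(w)$. As $A(w)$ is centered, $T_{ij}(A(w))=T_{ij}(w)$, while $Q(A(w))=0$. Induction on $i+j$ gives $K_{ij}(A(w))=K_{ij}(w)$ for $i+j<2m-2$, and then
\[
K_{m-1,m-1}(A(w))=K_{m-1,m-1}(w)+Q(w).
\]
If $w\in N^r$, then $K_{m-1,m-1}(w)$ has order $n$, and vanishes by \Fac n. So \eqref{eq:quadratic} holds, with $\psi$ the restriction of $K_{m-1,m-1}$ to one-letter words.

\emph{Step 3: an ideal in the kernel of $\alpha$.} The space $V_2$ is spanned by the elements $(ab)^\circ$ with $a,b\in N^\circ$. In particular $D+V_2$ is an algebra. Let
\[
I=V_2+\operatorname{span}\{E(abc):a,b,c\in N^\circ\},
\]
a self-adjoint $D$-bimodule. For $x,a,b,c\in N^\circ$ we have $(xa)(bc)\in D+V_2$, and so
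\begin{align*}
x(ab)^\circ&=(x(ab)^\circ)^\circ+E(xab)\in I,\\
xE(abc)&=(xabc)^\circ-(x(abc)^\circ)^\circ\in V_2 .
\end{align*}
Thus $I$ is a two-sided ideal of $N$. Its weak closure is $N(1-h)$ for a central projection $h$. By Step 1, $\alpha$ vanishes on $N(1-h)$.

Let $f=E(h)$. Since $E(I)\subset I$, we have $(1-f)h=0$, and applying $E$ gives $f^2=f$. So $g=f-h$ is a projection commuting with $D$, with $E(g)=0$ and $gh=0$. (If $E$ is faithful on $N$, then $g=0$.) In particular $E(Ng)=0$ and $\alpha(Dg)=0$. By Proposition~\ref{prop:projection}, $A(d'g,g^{[j]})=d'g$ for all $d'\in D$ and $j\geq0$. Hence \eqref{eq:quadratic} gives $\psi(Dg)=0$.

\emph{Step 4: $\alpha=0$.} Let $y_0\in N^\circ$ be self-adjoint, and put $y=y_0h$. Then $\alpha(y_0)=\alpha(y)$, and $E(y)=E(y_0f)-E(y_0g)=0$. Since $(y_0^2)^\circ\in I$, we have $y^2=E(y_0^2)h$. So $d=E(y^2)=E(y_0^2)f$ satisfies
\[
y^2=dh=d-dg,\qquad dy=y^3=yd,\qquad yg=gy=0 .
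\]
Let $a=\sum a_iz^i$ be the solution of $a=z(1-da^2)$. In terms of the Catalan numbers, $a=\sum_{j\geq0}\mathrm{Cat}_j(-d)^jz^{2j+1}$. Multiplying out, we find
\[
(1-zy+zda)(1+ay-a^2dg)=1 .
\]
The second factor has expectation $1$, so it is the series \eqref{eq:gen} for $y$. Therefore $A(y^{[i]})$ is a self-adjoint element of $ya_i+Dg$ for all $i\geq1$.

Write $r=2l$. Then $a_r=0$, so $\psi(A(y^{[r]}))=0$, and \eqref{eq:quadratic} becomes
\[
0=\sum_{i=1}^{r-1}\alpha(y)a_ia_{r-i}\alpha(y)^*=(-1)^{l-1}\mathrm{Cat}_l\;\alpha(y)d^{\,l-1}\alpha(y)^* .
\]
As $d\geq0$, it follows that $\alpha(y)s=0$, where $s\in D$ is the support of $d$. But $y=ys$, because $y^2\le d$. Hence $\alpha(y_0)=\alpha(y)s=0$.
\end{proof}

\subsection{The main theorem.}

We say that $F$ is \emph{non-degenerate} if $F(bB)=0$ implies $b=0$. The following theorem of Nica, Shlyakhtenko and Speicher \cite{nss1}, \cite[Section 3.2]{nss2} holds even without positivity.

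\begin{thm*}
If $F$ is non-degenerate, then $N$ is free from $B$ over $D$ iff \Fac n holds for every $n$.
\end{thm*}

The semicircular case goes back to \cite{shlyakhtenko}. Lehner \cite{lehner} gave a second proof, by M\"obius inversion, and a characterization of freeness by Boolean cumulants can be found in \cite{ls}. All of these criteria impose a condition in every order, and we know of no earlier one in which orders may be left out. Our main result is that in the $C^*$ setting of \S\ref{sec:setting}, almost all of them may be.

\begin{thm}\label{thm:main}
Assume that \Fac n holds for $n=1$ and for infinitely many even $n$. Then \Fac n holds for all $n$, and $N$ is free from $B$ with amalgamation over $D$.
\end{thm}

\begin{proof}
Let $R$ be the infinite set of odd $r$ for which \Fac{r+1} holds. The polynomials $c_r$, $r\in R$, do not vanish at $1/2$, and by Proposition~\ref{prop:zeros} they have no other common zero. So Proposition~\ref{prop:two} gives \Alt2. By Theorem~\ref{thm:descent}, \Alt m and \Fac m hold for every $m$.
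\end{proof}

If $F$ is non-degenerate, the hypothesis of Theorem~\ref{thm:main} is therefore equivalent to freeness. Non-degeneracy is needed only for the converse: if $N=B=M=\C^2$ and $F$ is a character, then $N$ is free from $B$ over $\C$, while \Fac1 fails. Note also that Proposition~\ref{prop:zeros} is not needed if $2$ is among the given orders, since $c_1=1$.

Theorem~\ref{thm:main} describes all the sets of orders which can be used to test freeness.

\begin{thm}\label{thm:sets}
For a set $S$ of positive integers, the following are equivalent.

\textup{(i)} In the setting of \S\ref{sec:setting}, $N$ is free from $B$ over $D$ whenever \Fac n holds for all $n\in S$.

\textup{(ii)} This is so when $M$ is finite-dimensional, $D=\C$, and $F\circ E$ is a faithful trace.

\textup{(iii)} $S$ contains $1$ and infinitely many even integers.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, (iii) implies (i), and (i) clearly implies (ii). Assume that (iii) fails.

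If $1\notin S$, take $N=B=M=\C^2$. All cumulants of order at least $2$ vanish, but $N$ is not free from itself.

Otherwise, choose an even $m\geq2$ exceeding all even elements of $S$. Let $M$ be the group algebra of the dihedral group
\[
G_m=\langle s,g\mid s^2=g^2=(sg)^m=1\rangle,
\]
let $N=\C1+\C s$ and $B=\C1+\C g$, and let $E$, $F$ preserve the canonical trace. Then \Fac1 holds. The element $(sg)^{j-1}s$ lies in $\{1,g\}$ iff $m$ divides $j$. So \Alt j holds for $j<m$, and by Proposition~\ref{prop:linear}(c), \Fac n holds for $n<m$. Since $m$ is even, $s\mapsto-s$, $g\mapsto g$ defines an automorphism of $M$ which fixes $B$ and preserves $E$. Hence all cumulants $\{sb_1,\dots,sb_{n-1},s\}$ of odd order vanish, and \Fac n holds for all odd $n$. Thus \Fac n holds for all $n\in S$. But $(sg)^m$ has trace $1$, so $N$ is not free from $B$.
\end{proof}

The same example with $m\geq3$ odd shows that the bound $n/2$ in Theorem~\ref{thm:descent} cannot be increased in general: \Alt m fails, although \Fac n holds for all even $n<2m$. To see the latter, take $b_i\in\{1,g\}$, and compare \eqref{eq:mobius} for $\{sb_1,\dots,s\}$ with the same formula in the infinite dihedral group, where $s$ and $g$ are free. A word in $s,g$ containing $s$ exactly $k$ times lies in a coset $(sg)^j\{1,g\}$ with $|j|\leq k$ and $j\equiv k \pmod 2$. So a partition with only even blocks has the same value in both groups. Any other partition has an odd block of size less than $m$, and its value is $0$ in both.

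Positivity is also essential. For arbitrary algebras, not a single order can be omitted.

\begin{prop}\label{prop:algebraic}
For every $m\geq1$ there is an algebraic $B$-probability space $(M,E)$, a non-degenerate $F:B\to\C$ and a unital subalgebra $N\subset M$, such that \Fac n holds iff $n\neq m$.
\end{prop}

\begin{proof}
Let $B=\C[\varepsilon]/(\varepsilon^3)$. For $b=\beta_0+\beta_1\varepsilon+\beta_2\varepsilon^2$ put $F(b)=\beta_0+\beta_2$ and $f(b)=\beta_1$. Every non-zero ideal of $B$ contains $\varepsilon^2$, so $F$ is non-degenerate. Let $M$ be the algebraic free product of $B$ and $N=\C[x]/(x^2)$. For $n\geq 1$ set
\[
E(b_0xb_1\cdots xb_n)=\delta_{nm}\,f(b_1)\cdots f(b_{n-1})\,b_0\varepsilon^2b_n .
\]
This is consistent with $x^2=0$, since $f(1)=0$. Because $f(B\varepsilon^2)=0$ and $\varepsilon^4=0$, only the one-block partition contributes to \eqref{eq:mobius} for $\{xb_1,\dots,xb_{n-1},x\}$. So this cumulant vanishes for $n\neq m$, and equals $\varepsilon^2\notin\C$ if $n=m$ and all $b_i=\varepsilon$.
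\end{proof}

\subsection{Two applications.}

In the presence of a trace, only the range of the cumulants has to be examined.

\begin{cor}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, let $D\subset B\subset M$ be von Neumann subalgebras, and let $E$, $F$ preserve $\tau$. A $*$-subalgebra $N\supset D$ is free from $B$ over $D$ iff
\[
\{x_1b_1,\dots,x_{n-1}b_{n-1},x_n\}\in D,\qquad x_i\in N,\ b_i\in B,
\]
for $n=1$ and for infinitely many even $n$.
\end{cor}

\begin{proof}
Necessity follows from the theorem of \cite{nss1} stated above. For sufficiency, we first note that $\tau\{m_1,\dots,m_n\}$ is invariant under cyclic permutations. Indeed, isolating the block of $m_1$, we can write $\pi[m_1,\dots,m_n]=E(m_1cY)c'$ with $c,c'\in B$ and $Y\in M$, in such a way that the rotated partition takes the value $cE(Yc'm_1)$ on $m_2,\dots,m_n,m_1$. These two elements have the same trace, and $\mu(\pi,1_n)$ is invariant under rotation.

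If the cumulants of order $n$ lie in $D$, then $\tau\{x_1b_1,\dots,x_nb_n\}=0$ when $b_n\in B^\circ$, and hence when any one $b_i$ is in $B^\circ$. Letting $b_n$ vary, we see that $\{x_1b_1,\dots,x_n\}=0$ as soon as one separator is in $B^\circ$. This gives \Fac n, and Theorem~\ref{thm:main} applies.
\end{proof}

The method also sharpens Speicher's theorem \cite{speicher} that freeness is equivalent to the vanishing of mixed cumulants of all orders.

\begin{thm}
Let $E:M\to B$ be a conditional expectation of $C^*$-algebras, and let $N_\kappa$ be a family of $*$-subalgebras of $M$ containing $B$. Assume that for infinitely many even $n$,
\[
\{x_1,\dots,x_n\}=0
\]
whenever $x_i\in N_{\kappa_i}$ and the $\kappa_i$ are not all equal. Then the $N_\kappa$ are free with amalgamation over $B$.
\end{thm}

\begin{proof}
Put $D=B$. Call a sequence of words \emph{alternating} if each word has its letters in one $N_\kappa$, neighboring words have different indices $\kappa$, and all separators are $1$. Let \Alt m now mean that alternating products of $m$ centered letters have expectation $0$. These conditions, for all $m$, are the definition of freeness.

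In Proposition~\ref{prop:linear}(a), (b), Proposition~\ref{prop:two} and the proof of \Alt m in Theorem~\ref{thm:descent}, we used just three properties of sequences of words with separators in $B^\circ$. First, this class of sequences is stable under passing to a run of consecutive words, and under replacing a word by another non-empty word in the same algebra. Second, it is stable under adjoints, and under reflection in the last word, as in Step 2 of Theorem~\ref{thm:descent}. Third, the hypothesis in order $n$ annihilates the cumulant of any such sequence having at least two words and $n$ letters.

Alternating sequences have all three properties. Theorem~\ref{thm:span}, and Steps 3 and 4 of Theorem~\ref{thm:descent}, are applied to one position of the sequence at a time, hence to a single inclusion $B\subset N_\kappa$. So the proof of Theorem~\ref{thm:main} gives \Alt m for all $m$.
\end{proof}

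Here too infinitely many even orders are needed. In the group algebra of $G_m$, the scalar mixed cumulants of $s$ and $g$ vanish in all orders below $2m$, since the moments of these orders agree with those of a free pair. They vanish in all odd orders because of the automorphism $s\mapsto-s$, $g\mapsto-g$. Yet $s$ and $g$ are not free.

\end{document}
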